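\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}

\newcommand{\spec}{\operatorname{Spec}}
\newcommand{\mm}{\underline{m}}
\newcommand{\nn}{\underline{n}}
\newcommand{\ee}{\underline{e}}
\newcommand{\nuv}{\underline{\nu}}
\newcommand{\tv}{\underline{t}}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\PP}{\mathbb P}
\newcommand{\OO}{\mathcal O}
\newcommand{\cA}{\mathcal A}
\newcommand{\cE}{\mathcal E}
\newcommand{\cH}{\mathcal H}
\newcommand{\fm}{\mathfrak m}
\newcommand{\fp}{\mathfrak p}
\newcommand{\fa}{\mathfrak a}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newenvironment{remark}{\smallskip\noindent{\bf Remark.}}{\smallskip\par}
\newenvironment{proof}{\noindent{\bf Proof.}}{ $\Box$\smallskip\par}

\title{Minimal generating sequences and Poincar\'e series for valuations on rational surface singularities}
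\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Delgado, Galindo and N\'u\~nez found the minimal generating sequences of a finite set of divisorial valuations, and of a reduced curve, on a smooth surface germ over an algebraically closed field. We solve this problem on every rational surface singularity with algebraically closed residue field, in any characteristic. For divisorial valuations, the number and the values of the generators are read from the weighted dual graph. If the ring is complete, the valuations may be arbitrary.

For regular rings we give the answer over any residue field. For singular rings over a non-closed field we describe the generators by linear algebra on the exceptional divisor, and show that the graph no longer determines their number. In contrast, a formula of A'Campo type for the Poincar\'e series holds for all rational singularities and all residue fields.
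\end{abstract}

\section*{Introduction}

A generating sequence of a finite set $V$ of valuations centered at a local ring $R$ is a set of elements whose monomials generate all the valuation ideals of $V$. It plays the role of a system of coordinates in which all the valuations are monomial at once. In this paper we determine the minimal ones when $R$ is a rational surface singularity. This is the natural range of the problem. By work of Cutkosky (\cite{cu}, see also \cite{chr}), every non-rational complete normal surface singularity over $\mathbb C$ carries a finite set of divisorial valuations with no finite generating sequence.

Our starting point is the main theorem of Delgado, Galindo and N\'u\~nez \cite[Theorem 5]{dgn}, which extends Spivakovsky's result \cite{sp} for one valuation. It says that if $R$ is regular, with an algebraically closed coefficient field, and $V$ is divisorial, then a minimal generating sequence consists of one curvette at each dead end of the dual graph. There is a companion statement for reduced curves. Cutkosky and Vinh \cite{cv} constructed generating sequences for one valuation on any $2$-dimensional regular local ring, and Dutta \cite{du} did so for certain valuations on abelian quotients of the plane. On complex splice quotients, which include the rational singularities, N\'emethi \cite{ne2} and Okuma \cite[Section 4]{ok} showed that the divisorial valuation ideals are generated by monomials in the end curves. This yields a finite generating sequence, in general not a minimal one for a given $V$.

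\medskip

We assume only that $(R,\fm)$ is a $2$-dimensional normal local domain with a rational singularity. It need not contain a field. Conditions on its residue field $K$, and completeness, are stated where they are used.

Section 2 deals with the semigroup of values $S_V$ and the valuation ideals $J(\mm)$. Its main result, Proposition~\ref{convex}, is a convexity property for $K$ algebraically closed. The generating sequences of a divisorial set $V$ do not change if we add a valuation which separates two members of $V$, that is, one lying between them in the dual graph.

Section 3 contains the main results for $K$ algebraically closed. Let $V$ consist of at least two divisorial valuations, and add a separating one. Theorem~\ref{main} states that \emph{a subset of $\fm$ is a generating sequence if and only if it takes every indecomposable value $\mm\in S_V$ such that no Rees valuation of $J(\mm)$ separates two members of $V$}. If $R$ is complete, the same criterion holds for sets containing non-divisorial valuations, and for reduced curves. A single divisorial valuation behaves differently, as it may need several generators of the same value. Theorem~\ref{one} describes them and gives their number.

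In Section 4, $R$ is regular and $K$ is arbitrary. For divisorial $V$, Theorem~\ref{regular} shows that a minimal generating sequence consists of $\max(0,2-s_\alpha)$ curvettes at each exceptional component $E_\alpha$, where $s_\alpha$ is the number of \emph{rational} points of $E_\alpha$ lying on other components. The theorem also covers arbitrary valuations and curves, and it contains that of \cite{dgn}. When $R$ is singular and $K$ is not algebraically closed, we obtain only a description of the generators as bases of explicit cokernels (Corollary~\ref{finite}). Our last example shows that no formula in terms of the graph and its residue fields exists in that case.

Section 5 computes the Poincar\'e series of a divisorial set, or of a curve, on any rational singularity (Theorem~\ref{poincare}). Over $\mathbb C$, the divisorial formula is due to Delgado and Gusein-Zade \cite{dg} for the plane, and to Campillo, Delgado and Gusein-Zade \cite{cdg} for rational singularities; see also \cite{chr,dgn}. For one valuation of the real plane it was found in \cite{cdg2,cdg3}, and \cite{cdg3} points out that the usual method, integration with respect to the Euler characteristic, does not work there. Motivic versions over perfect fields are studied in \cite{mo}.

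\smallskip

Our proofs use Lipman's theory of complete ideals \cite{li} to turn questions about valuation ideals into questions about sections of line bundles on a tree of curves. These are treated in Section 1, with the help of Artin's inequality $\chi(\OO_D)\ge1$ \cite{ar} and Laufer's computation sequences \cite{la}.

\section{Divisorial valuations}

Let $(R,\fm)$ be a $2$-dimensional normal Noetherian local domain with residue field $K$. A {\bf resolution} is a proper birational morphism $\pi:X\to\spec R$ such that $X$ is regular and the reduced closed fiber $E=\bigcup E_\alpha$ is a divisor with simple normal crossings. We always assume that $R$ has a {\bf rational singularity}, that is, $H^1(X,\OO_X)=0$ for some resolution. The order of vanishing along $E_\alpha$ is denoted by $\nu_\alpha$, and valuations of this form are called {\bf divisorial}. The indices $\alpha$ are the vertices of the dual graph of $E$. Degrees of points and of line bundles on $E_\alpha$ are taken over the field $K_\alpha=H^0(\OO_{E_\alpha})$, and a point of degree one is called {\bf rational}.

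For an integral cycle $Z=\sum Z_\alpha E_\alpha$, put
$$
I_Z=H^0(X,\OO_X(-Z))\subset R,\qquad d_\alpha(Z)=\deg\OO_X(-Z)|_{E_\alpha}.
$$
Notice that
\begin{equation}\label{mono}
Z\le W\ \text{ and }\ Z_\alpha=W_\alpha\quad\Longrightarrow\quad d_\alpha(Z)\ge d_\alpha(W).
\end{equation}
Let $\cA$ be the semigroup of cycles with $d_\alpha(Z)\ge0$ for all $\alpha$. The intersection form is negative definite, so there are rational cycles $E_\alpha^*$ with $d_\beta(E^*_\alpha)=\delta_{\alpha\beta}$, and all their coefficients are positive. We have $Z=\sum d_\alpha(Z)E_\alpha^*$, and $\cA$ is finitely generated by Gordan's lemma. For a nonzero ideal $I$, the cycle $Z(I)=\sum\nu_\alpha(I)E_\alpha$ belongs to $\cA$. Here and below, the value of an ideal is the least value of its elements.

We use two results of Lipman \cite[Proposition 1.2, Theorems 7.1 and 12.1]{li}.
\begin{itemize}
\item On any resolution, a line bundle of nonnegative degree on every $E_\alpha$ is generated by global sections and has $H^1=0$.
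\item A product of complete (that is, integrally closed) ideals of $R$ is complete.
\end{itemize}
Hence $Z(I_Z)=Z$ and $I_ZI_W=I_{Z+W}$ for $Z,W\in\cA$. The functor $H^1$ is right exact on coherent sheaves on $X$. In particular, $H^1(\OO_D)=0$ and $\chi(\OO_D)\ge1$ for every cycle $D>0$, and a line bundle of degree $d$ on $E_\alpha$ has $\max(0,d+1)$ independent sections over $K_\alpha$.

\begin{lemma}\label{tree}
The dual graph is a tree, $H^0(\OO_E)=K$, and some vertex $o$ has $K_o=K$. Take any such $o$ as the root. For $\beta\ne o$, let $T_\beta$ be the union of $E_\beta$ and its descendants, and let $P_\beta$ be the point where $E_\beta$ meets its parent. Then $H^0(\OO_{T_\beta})=K_\beta=K(P_\beta)$.
\end{lemma}

\begin{proof}
For a reduced connected cycle $F$, let $n(F)$ be the degree of the field $H^0(\OO_F)$ over $K$. Suppose $F=F'+F''$ with $F'$ and $F''$ connected. Since $H^1(\OO_F)=0$, the Mayer--Vietoris sequence gives
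$$
\textstyle\sum_{P\in F'\cap F''}[K(P):K]=n(F')+n(F'')-n(F).
$$
Each term on the left is a multiple of $N=\max(n(F'),n(F''))$, and the right side is less than $2N$. So there is just one point $P$, $[K(P):K]=N$, and $n(F)=\min(n(F'),n(F''))$. It follows that the graph is a tree and that $n(E)=\min n(E_\alpha)$.

Now $\chi(\OO_{Z(\fm)})=\dim_KR/\fm=1$. This number is a sum of Euler characteristics of line bundles on the curves $E_\alpha$, each divisible by $n(E)$. Hence $n(E)=1$. The last assertion is the case $F=E$, $F''=T_\beta$.
\end{proof}

\begin{lemma}\label{lift}
Let $L$ be a globally generated line bundle on $X$, and let $F$ be either $E$ or a component $E_\alpha$ with $K_\alpha=K$. Then $H^1(L(-F))=0$, so every section of $L|_F$ lifts to $X$.
\end{lemma}

\begin{proof}
The map $R\to H^0(\OO_F)=K$ is onto, so $H^1(\OO_X(-F))=0$. The sheaf $L(-F)$ is a quotient of a sum of copies of $\OO_X(-F)$.
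\end{proof}

By a {\bf valuation} we mean a Krull valuation of the fraction field which dominates $R$. If $R$ is complete, we also admit the {\bf valuation of a branch}. This is the normalized valuation of the integral closure of $R/\fp$, for a prime $\fp$ of height one, regarded as a function on $R$ with value $\infty$ on $\fp$. In both cases the center on $X$ is a closed point or a component of $E$, and it is $E_\alpha$ only for $\nu_\alpha$.

Let $\rho_\alpha:E\to E_\alpha$ be the retraction which contracts each connected component of $\overline{E\setminus E_\alpha}$ to the point where it meets $E_\alpha$. We say that $\nu_\alpha$ {\bf separates} two valuations, both different from $\nu_\alpha$, if $\rho_\alpha$ sends their centers to different points. This is not affected by further blowing-ups, so it does not depend on $X$. For $\nu_\beta$ and $\nu_\gamma$, it means that $\alpha$ is an interior vertex of the path $[\beta,\gamma]$.

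Given a nonzero ideal $I$, choose a resolution on which $I\OO_X$ is invertible. The {\bf Rees valuations} of $I$ (centered at $\fm$) are the $\nu_\alpha$ such that $I\OO_X$ has positive degree on $E_\alpha$.

\medskip
For the rest of this section $K$ is algebraically closed, so every $E_\alpha$ is $\PP^1_K$.

\begin{lemma}\label{separate}
Let $I$ be a complete ideal and let $\nu_1,\nu_2$ be valuations with $\nu_i(I)<\infty$. Put $I_i=\{f\in I\mid\nu_i(f)>\nu_i(I)\}$.
\begin{enumerate}
\item If a Rees valuation of $I$ separates $\nu_1$ and $\nu_2$, then $I_1+I_2=I$.
\item If none does, and $\nu_1$ is not a Rees valuation of $I$, then $I_2\subset I_1$ and $\dim I/I_1=1$.
\end{enumerate}
\end{lemma}

\begin{proof}
Take $X$ with $L=I\OO_X$ invertible. Then $I=H^0(X,L)$, and $I_i$ consists of the sections of $L$ vanishing on the center $c_i$ of $\nu_i$.

1. Let $L$ have positive degree on $E_\alpha$, and let the points $p_i=\rho_\alpha(c_i)$ be different. Given $f\in I$, choose a section of $L|_{E_\alpha}$ which vanishes at $p_1$ and agrees with $f$ at $p_2$. Extend it to $E$ by zero on $\rho_\alpha^{-1}(p_1)$, by $f$ on $\rho_\alpha^{-1}(p_2)$, and by restrictions of suitable global sections on the other fibers of $\rho_\alpha$. By Lemma~\ref{lift} it lifts to some $g\in I$. Then $g\in I_1$ and $f-g\in I_2$.

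2. Here $c_1$ is a point or a component of degree zero. So a section vanishing at one point of $c_1$ lies in $I_1$, and $\dim I/I_1=1$. Join $c_2$ to $c_1$ by a shortest chain of components, which is empty if they meet. Each member of the chain separates $\nu_1$ and $\nu_2$, so $L$ has degree zero on it. A section vanishing on $c_2$ therefore vanishes along the chain, and then on $c_1$.
\end{proof}

\begin{lemma}\label{adjacent}
Let $Z\in\cA$, and let $D$ be minimal among the effective cycles with $I_{Z-D}\ne I_Z$. Then $Z-D\in\cA$ and $\chi(\OO_D)=1$.
\end{lemma}

\begin{proof}
The cycle $W=Z(I_{Z-D})\in\cA$ satisfies $Z-D\le W\le Z$ and $I_W=I_{Z-D}$. By minimality, $W=Z-D$.

Choose $E_\beta\le D$, and let $\mathcal F=\OO_X(-E_\beta)/\OO_X(-D)$ be the kernel of $\OO_D\to\OO_{E_\beta}$. Since $H^1(\OO_X(-Z))=0$, minimality gives
$$
H^0(\mathcal F\otimes\OO_X(-W))=I_{Z-(D-E_\beta)}/I_Z=0.
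$$
As $\OO_X(-W)$ is globally generated, $\mathcal F$ embeds in a sum of copies of $\mathcal F\otimes\OO_X(-W)$. So $H^0(\mathcal F)=0$, and $H^0(\OO_D)=K$.
\end{proof}

The next lemma uses the form of Laufer's algorithm introduced by N\'emethi in \cite{ne1}.

\begin{lemma}\label{laufer}
For each vertex $\alpha$ and each integer $c\ge0$ there is a cycle $Y$ with $Y_\alpha=c$, $d_\alpha(Y)\ge-1$, and $d_\beta(Y)\ge0$ for all $\beta\ne\alpha$.
\end{lemma}

\begin{proof}
Put $Z^0=0$ and $Z^{j+1}=Z^j+E_{\beta(j)}$. Here $\beta(j)$ is a vertex other than $\alpha$ with $d_{\beta(j)}(Z^j)<0$ if there is one, and $\beta(j)=\alpha$ otherwise.

By induction, $H^1(\OO_X(-Z^j))=0$ for all $j$. Indeed, if $d_{\beta(j)}(Z^j)<0$, then $H^1(\OO_X(-Z^{j+1}))$ injects into $H^1(\OO_X(-Z^j))$. Otherwise $Z^j\in\cA$ and Lemma~\ref{lift} applies. Restricting to $E_\alpha$, we get $d_\alpha(Z^j)\ge-1$.

Take $W\in\cA$ with $W_\alpha>c$. If $Z^j\le W$ and $Z^j_\alpha\le c$, then $Z^{j+1}\le W$ by (\ref{mono}). So $Z^j_\alpha$ eventually exceeds $c$, and we take for $Y$ the last $Z^j$ with $Z^j_\alpha=c$.
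\end{proof}

\section{Semigroup of values}

From now on $V=\{\nu_1,\dots,\nu_r\}$ is either a set of distinct valuations of the fraction field or, for $R$ complete, the set of valuations of the branches of a reduced curve $C$. We write $\nuv=(\nu_1,\dots,\nu_r)$. The {\bf semigroup of values} is
$$
S_V=\{\nuv(I)\mid I\text{ an ideal of }R\}.
$$
If $K$ is infinite, this is the set of values of the elements of $R$. Let $S_V^*$ be the complement in $S_V$ of $(0,\dots,0)$ and $(\infty,\dots,\infty)$. An element of $S_V^*$ is {\bf indecomposable} if it is not a sum of two elements of $S_V^*$.

The {\bf $V$-ideals} are the ideals $J(\mm)=\{f\in R\mid\nuv(f)\ge\mm\}$. They are complete. An ideal $I$ is a $V$-ideal exactly when $I=J(\nuv(I))$. Thus any intersection of $V$-ideals is a $V$-ideal, and so are the ideals
$$
J_i(\mm)=\{f\in J(\mm)\mid\nu_i(f)>m_i\}\subsetneq J(\mm)\qquad(\mm\in S_V,\ m_i<\infty).
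$$
The smallest $V$-ideal is denoted by $\fa$. It is the ideal of $C$ in the case of a curve, and zero otherwise.

Suppose that $V$ is divisorial, and take a resolution on which $\nu_i=\nu_{\alpha(i)}$ for all $i$. For $\mm\in\ZZ^r$ we have $J(\mm)=I_{Z(\mm)}$, where $Z(\mm)=Z(J(\mm))$ is the least cycle $Z\in\cA$ with $Z_{\alpha(i)}\ge m_i$ for all $i$. The Rees valuations of $J(\mm)$ are the $\nu_\alpha$ with $d_\alpha(Z(\mm))>0$. Also, $S_V^*$ is the image of $\cA\setminus\{0\}$ under $Z\mapsto Z|_V=(Z_{\alpha(1)},\dots,Z_{\alpha(r)})$. All these data depend only on the intersection matrix and the vertices $\alpha(i)$.

\begin{lemma}\label{minimal}
Assume that $V$ is divisorial or that $R$ is complete. Let $I$ be a $V$-ideal and $\lambda:I\to K$ a nonzero $R$-linear map. Then there is a minimal $V$-ideal $I'\subset I$ with $\lambda(I')\ne0$.
\end{lemma}

\begin{proof}
In the divisorial case $I=I_Z$ with $Z\in\cA$, and $\lambda$ kills $\fm I=I_{Z+Z(\fm)}$. Since the $E_\alpha^*$ have positive coefficients, all but finitely many $W\in\cA$ satisfy $W\ge Z+Z(\fm)$. So there are only finitely many candidates for $I'$.

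A complete Noetherian local ring is linearly compact: every chain of cosets of ideals has nonempty intersection. Given a chain of $V$-ideals $I_s\subset I$ with $\lambda(I_s)\ne0$, apply this to the cosets $I_s\cap\lambda^{-1}(1)$. We get $\lambda(\bigcap I_s)\neq0$, and Zorn's lemma applies.
\end{proof}

\begin{proposition}\label{convex}
Let $K$ be algebraically closed and $V$ divisorial. Let $\nu_\alpha$ separate two members of $V$, and put $V'=V\cup\{\nu_\alpha\}$. Then every $V'$-ideal is a sum of $V$-ideals.
\end{proposition}

\begin{proof}
Say that $\nu_\alpha$ separates $\nu_1$ and $\nu_2$, and work on a resolution containing all the divisors of $V'$. If the assertion fails for a $V'$-ideal $I$, Nakayama's lemma gives a nonzero $\lambda:I\to K$ killing all the $V$-ideals contained in $I$. Let $I_Z\subset I$, with $Z\in\cA$, be a minimal $V'$-ideal not killed by $\lambda$. It is not a sum of smaller $V'$-ideals. By Lemma~\ref{separate}, $d_\beta(Z)=0$ at every interior vertex $\beta$ of the path $[\alpha(1),\alpha(2)]$.

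The ideal $I_Z$ is not a $V$-ideal. So the smallest $V$-ideal containing it is $I_{Z-D_0}$, where $D_0>0$ contains none of the $E_{\alpha(i)}$. Choose $D\le D_0$ as in Lemma~\ref{adjacent}. Then $E_\alpha\le D$, because otherwise $I_{Z-D}$ would be contained in the $V'$-ideal $I_Z$.

Let $F$ be the reduced chain $[\alpha(1),\alpha(2)]$. At its interior vertices $D\cdot E_\beta=d_\beta(Z-D)\ge0$. Its two ends are not in the support of $D$, so $D\cdot E_\beta\ge0$ there too. On each side of $\alpha$, the first vertex of the chain outside the support of $D$ has $D\cdot E_\beta\ge1$. Hence $D\cdot F\ge2$, and
$$
\chi(\OO_{D+F})=\chi(\OO_D)+\chi(\OO_F)-D\cdot F\le0.
$$
This contradicts rationality.
\end{proof}

\section{Generating sequences}

A subset $\Lambda\subset\fm$ is a {\bf generating sequence} of $V$ if every $V$-ideal is generated, modulo $\fa$, by monomials in $\Lambda$. It is {\bf minimal} if no proper subset is a generating sequence. For a curve, \cite{dgn} considers only the ideals $J(\mm)$ with all $m_i$ finite. By Krull's intersection theorem this gives the same notion when $\Lambda$ is finite.

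For $\mm\in S_V^*$, consider the finite dimensional $K$-vector space
$$
Q(\mm)=J(\mm)\Big/\Big(\sum_{m_i<\infty}J_i(\mm)+\sum_{\mm'+\mm''=\mm}J(\mm')J(\mm'')\Big),
$$
where $\mm',\mm''\in S_V^*$. An element with nonzero class in $Q(\mm)$ has value exactly $\mm$. The following is a form of the graded Nakayama lemma. Related criteria are due to Campillo and Galindo (see \cite[Theorem 4]{dgn}) and, for algebroid curves, to Carvalho and Hernandes \cite{ch}.

\begin{proposition}\label{criterion}
Assume that $V$ is divisorial or that $R$ is complete. Then $\Lambda$ is a generating sequence if and only if, for every $\mm\in S_V^*$, its elements of value $\mm$ span $Q(\mm)$. Hence the minimal generating sequences are the sets obtained by lifting a basis of each $Q(\mm)$.
\end{proposition}

\begin{proof}
The ideal $\fa$ maps to zero in $Q(\mm)$. So does a monomial in $J(\mm)$, unless it has value $\mm$ and only one factor. Thus the condition is necessary.

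Assume that it holds, and let $M(\mm)$ be the ideal generated by $\fa$ and the monomials lying in $J(\mm)$. Fix $i$. We first prove that
\begin{equation}\label{step}
J(\mm)=M(\mm)+J_i(\mm)\qquad\text{for all }\mm\in S_V\text{ with }m_i<\infty .
\end{equation}
We use induction on $m_i$, which runs over a well ordered set because $R$ is Noetherian. If $m_i=0$, then $M(\mm)=R$. Suppose that $m_i>0$ and that a nonzero $\lambda:J(\mm)\to K$ kills the right side of (\ref{step}). Let $J(\nn)\subset J(\mm)$, with $\nn\in S_V$, be given by Lemma~\ref{minimal}. Then $n_i=m_i$, and $\lambda$ kills $M(\nn)$ and every $J_j(\nn)$. If $\nn=\nn'+\nn''$ in $S_V^*$, then $n_i',n_i''<m_i$, so $J(\nn')J(\nn'')\subset M(\nn)+J_i(\nn)$ by induction. Thus $\lambda$ induces a nonzero form on $Q(\nn)$ which kills the elements of $\Lambda$ of value $\nn$. This contradiction proves (\ref{step}).

Finally, suppose that a nonzero $\lambda:J(\mm)\to K$ kills $M(\mm)$, and choose $J(\nn)$ as before. As $\lambda(\fa)=0$, some $n_i$ is finite. Then $\lambda$ kills $M(\nn)+J_i(\nn)$, against (\ref{step}). So $J(\mm)=M(\mm)$.
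\end{proof}

Let $\ee_1,\dots,\ee_r$ be the standard basis of $\ZZ^r$.

\begin{corollary}\label{finite}
Let $V$ be divisorial and $K$ arbitrary. Then $Q(\mm)=0$ unless $Z(\mm)$ is indecomposable in $\cA$, so minimal generating sequences are finite. Moreover, $Q(\mm)$ is the cokernel of the natural map
$$
\textstyle\bigoplus_W H^0(E,\OO_E(-W))\longrightarrow H^0(E,\OO_E(-Z(\mm))),
$$
where $W$ runs over the cycles $Z(\mm+\ee_i)$ and the cycles $Z(\mm')+Z(\mm'')$ with $\mm'+\mm''=\mm$ in $S_V^*$.
\end{corollary}

\begin{proof}
If $Z(\mm)=Z'+Z''$ in $\cA\setminus\{0\}$, then $J(\mm)=I_{Z'}I_{Z''}\subset J(Z'|_V)J(Z''|_V)$. In general $Q(\mm)=I_{Z(\mm)}/\sum I_W$. By Lemma~\ref{lift} each of these ideals maps onto the corresponding space of sections on $E$, and for $I_{Z(\mm)}$ the kernel lies in $J_1(\mm)$.
\end{proof}

We now compute the spaces $Q(\mm)$ for $K$ algebraically closed. Let $\cH_V$ be the set of indecomposable $\mm\in S_V^*$ such that no Rees valuation of $J(\mm)$ separates two valuations $\nu_i,\nu_j\in V$ with $m_i,m_j<\infty$. Notice that two distinct divisorial valuations are always separated by a third one: if their divisors meet, blow up the common point.

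\begin{theorem}\label{main}
Let $R$ be a rational surface singularity with algebraically closed residue field. Assume that we are in one of the following cases.
\begin{enumerate}
\item $V$ is divisorial, $r\ge2$, and $V'$ is the union of $V$ and a nonempty finite set of divisorial valuations, each separating two members of $V$.
\item $R$ is complete, $V$ contains a non-divisorial valuation or is the set of branches of a reduced curve, and $V'=V$.
\end{enumerate}
Then $\Lambda\subset\fm$ is a generating sequence of $V$ if and only if every $\mm\in\cH_{V'}$ is the $V'$-value of an element of $\Lambda$. The minimal generating sequences are obtained by choosing, arbitrarily, one element of each of these values.
\end{theorem}

\begin{proof}
Every $V$-ideal is a $V'$-ideal. By repeated use of Proposition~\ref{convex}, $V$ and $V'$ have the same generating sequences, so we may assume $V=V'$.

Let $\mm\in S_V^*$. If a Rees valuation of $J(\mm)$ separates $\nu_i$ and $\nu_j$, with $m_i,m_j<\infty$, then $Q(\mm)=0$ by part 1 of Lemma~\ref{separate}.

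Suppose that this does not happen. Then there is an index $i$ such that $m_i<\infty$ and $\nu_i$ is not a Rees valuation of $J(\mm)$. In case 1, take a member of $V$ which separates two others. In case 2, take a non-divisorial valuation or, for a curve, any branch with $m_i<\infty$. By part 2 of Lemma~\ref{separate}, $J_i(\mm)$ has colength one in $J(\mm)$ and contains every $J_j(\mm)$.

If $\mm=\mm'+\mm''$ in $S_V^*$, then $J(\mm')J(\mm'')$ has $\nu_i$-value $m_i$. It is not contained in $J_i(\mm)$, and so $Q(\mm)=0$. Otherwise $\mm\in\cH_V$, and $Q(\mm)=J(\mm)/J_i(\mm)$ is a line spanned by any element of value $\mm$. Now apply Proposition~\ref{criterion}.
\end{proof}

Let $\cE$ be the set of dead ends of the dual graph, that is, the vertices with only one neighbor.

\begin{corollary}\label{ends}
Let $K$ be algebraically closed. Suppose that $E$ has at least three components and that $V$ is given by a set of vertices containing $\cE$. Then a minimal generating sequence consists of one element $f$ with $Z(fR)=\sum_{\rho\in\cE}a_\rho E_\rho^*$ for each vector $(a_\rho)$ which is minimal among the nonzero vectors of $\ZZ_{\ge0}^{\cE}$ making this cycle integral.
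\end{corollary}

\begin{proof}
Take for $V'$ the set of all vertices. Then $S_{V'}^*=\cA\setminus\{0\}$, and the vertices which separate no pair are the dead ends.
\end{proof}

Over $\mathbb C$, the fact that these monomials in the end curves form a generating sequence is the result of \cite{ne2,ok} recalled in the introduction.

The case left out by Theorem~\ref{main} is that of one divisorial valuation.

\begin{theorem}\label{one}
Let $K$ be algebraically closed, $V=\{\nu_\alpha\}$, $m\in S_V^*$ and $L=\OO_X(-Z(m))|_{E_\alpha}$. If $m$ is indecomposable, then $Q(m)=H^0(L)$, and every minimal generating sequence has $d_\alpha(Z(m))+1$ elements of value $m$. Otherwise, for each neighbor $\beta$ of $\alpha$ put
$$
g_\beta=\min\{Z(a)_\beta+Z(b)_\beta-Z(m)_\beta\mid a,b\in S_V^*,\ a+b=m\},
$$
and let $G=\sum_\beta g_\beta\,(E_\alpha\cap E_\beta)$. Then $Q(m)=H^0(L)/H^0(L(-G))$, and every minimal generating sequence has $\sum_\beta g_\beta$ elements of value $m$.
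\end{theorem}

\begin{proof}
By Lemma~\ref{lift}, $J(m)/J(m+1)=H^0(L)$, which settles the indecomposable case. If $m=a+b$, the same lemma shows that the image of $J(a)J(b)=I_{Z(a)+Z(b)}$ is $H^0(L(-G_a))$, where
$$
G_a=(Z(a)+Z(b)-Z(m))|_{E_\alpha}\ge0 .
$$
We have $G=\min_aG_a$ and $\deg L(-G)\ge\deg L(-G_a)\ge0$. So it suffices to prove that the spaces $H^0(L(-G_a))$ span $H^0(L(-G))$.

We claim that any two decompositions $m=a+b=a'+b'$ satisfy
\begin{equation}\label{pair}
\deg L(-\max(G_a,G_{a'}))\ge-1 .
\end{equation}
Say $c=a'-a=b-b'\ge0$, and take $Y$ as in Lemma~\ref{laufer}. The cycles $Z(a')$ and $Z(a)+Y$ both have coefficient $a'$ at $\alpha$. Their minimum belongs to $\cA$ by (\ref{mono}), where at $\alpha$ we compare it with $Z(a')$. The minimality of $Z(a')$ then gives $Z(a')\le Z(a)+Y$. In the same way $Z(b)\le Z(b')+Y$. Therefore both $Z(a)+Z(b)$ and $Z(a')+Z(b')$ are at most $W=Z(a)+Z(b')+Y$. As $W_\alpha=m$ and $d_\alpha(W)\ge-1$, the claim follows.

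Now add the spaces one at a time. Suppose that some of them span $H^0(L(-G'))$, where $G'$ is the minimum of their divisors, and let $G_a$ be another divisor. In the exact sequence
$$
0\to L(-\max(G',G_a))\to L(-G')\oplus L(-G_a)\to L(-\min(G',G_a))\to0
$$
the first term has degree at least $-1$ by (\ref{pair}). So the last map is onto on global sections, which completes the induction.
\end{proof}

\begin{remark}
Let $K$ be algebraically closed and $V$ divisorial. By Theorems \ref{main} and \ref{one}, the weighted dual graph with the vertices of $V$ marked determines the values of a minimal generating sequence, with their multiplicities. The computation is finite by Corollary~\ref{finite}.
\end{remark}

\section{Regular rings}

In this section $R$ is regular, $K$ is arbitrary, and $\pi$ is a nonempty sequence of point blowing-ups. Then $E_\alpha\cong\PP^1_{K_\alpha}$, and we take the first divisor $E_{\bf 1}$ as the root. The cycles $E_\alpha^*$ are integral, so they generate $\cA$ freely. The ideal $\fp_\alpha=I_{E_\alpha^*}$ is Zariski's simple complete ideal of $\nu_\alpha$, and it does not depend on $\pi$ \cite[Appendix 5]{zs}.

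A {\bf curvette} at $\alpha$ is an element $f$ with $Z(fR)=E_\alpha^*$. Its strict transform meets $E$ only at one rational point of $E_\alpha$, transversally, and this point is nonsingular on $E$. Let $s_\alpha$ be the number of rational points of $E_\alpha$ which are singular on $E$. By Lemma~\ref{tree}, $s_\alpha\ge1$ for $\alpha\ne{\bf 1}$. We say that $\Lambda$ is {\bf adapted} to $\pi$ if, for each $\alpha$ with $s_\alpha<2$, it contains $2-s_\alpha$ curvettes at $\alpha$ through distinct points.

\begin{proposition}\label{adapted}
All the ideals $\fp_\alpha$ of $\pi$ are generated by monomials in $\Lambda$ if and only if $\Lambda$ is adapted to $\pi$.
\end{proposition}

\begin{proof}
The first condition says that $\Lambda$ is a generating sequence of the set of all the $\nu_\alpha$. By Corollary~\ref{finite}, we need only compute $Q(E_\alpha^*)=\fp_\alpha/\sum_\beta J_\beta$, where $J_\beta$ consists of the sections of $L=\OO_X(-E_\alpha^*)$ vanishing on $E_\beta$. The bundle $L$ has degree one on $E_\alpha$ and zero elsewhere. So on each fiber of $\rho_\alpha$ a section vanishes either identically or nowhere.

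Let $\alpha={\bf 1}$. Then $\fp_\alpha/J_{\bf 1}=\fm/\fm^2$ is the space of linear forms on $E_{\bf 1}$. The images of the $J_\beta$ span the same subspace as the $s_{\bf 1}$ forms defining the rational singular points. So $\dim Q(E_{\bf 1}^*)=\max(0,2-s_{\bf 1})$, and a set of curvettes spans this space exactly when they pass through at least that many points.

Let $\alpha\ne{\bf 1}$. Then $\dim\fp_\alpha/J_{\bf 1}=1$. A section $f\notin J_{\bf 1}$ does not vanish at $P_\alpha$, so its only zero on $E_\alpha$ is a rational point other than $P_\alpha$. If $s_\alpha=1$, every such $f$ is a curvette. Then $J_\beta\subset J_{\bf 1}$ for all $\beta$, and $Q(E_\alpha^*)$ is a line spanned by any curvette.

If $s_\alpha\ge2$, let $P=E_\alpha\cap E_\beta$ be a rational point other than $P_\alpha$. Take the section of $L|_{E_\alpha}$ which agrees with $f$ at $P_\alpha$ and vanishes at $P$. Extend it by $f$ on $\rho_\alpha^{-1}(P_\alpha)$. It also extends to $T_\gamma$ for each child $\gamma$ of $\alpha$, because $H^0(\OO_{T_\gamma})=K(P_\gamma)$. Lifting it to $X$, we get an element of $J_\beta\setminus J_{\bf 1}$. Hence $Q(E_\alpha^*)=0$.
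\end{proof}

Define $\pi_n:X_n\to\spec R$ by starting from $X_0=\spec R$ and letting $X_{n+1}$ be the blowing-up of those centers of $V$ on $X_n$ which are closed points. If $V$ is divisorial, this sequence stops at the {\bf minimal resolution} of $V$. The next lemma is essentially due to Zariski \cite[Appendix 5]{zs}.

\begin{lemma}\label{zariski}
The simple ideals $\fp_\alpha$ of the maps $\pi_n$ are $V$-ideals. Every nonzero $V$-ideal is a product of such ideals and of height one primes which are $V$-ideals.
\end{lemma}

\begin{proof}
Let $E_\alpha$ be created by blowing up a center of $\nu\in V$. We show that $\fp=\fp_\alpha$ is a $\nu$-ideal. If $\nu$ comes from a branch $f=0$, replace it by the rank two valuation $f^ag\mapsto(a,\nu(g))$, $f\nmid g$, which has the same centers and the same $\fm$-primary ideals.

We use induction on the number of blowing-ups, starting from $\fp_{\bf 1}=\fm$. For $\alpha\ne{\bf 1}$, let $R'$ be the local ring of the center $P$ of $\nu$ on $X_1$. Write $\fm R'=xR'$, and let $e$ be the order of $\fp$. By Zariski's theory, $\fp'=x^{-e}\fp R'$ is the simple ideal of $\nu_\alpha$ in $R'$, $P$ is the only base point of $\fp$ on $X_1$, and $\fp=\fm^e\cap x^e\fp'$. As $d_{\bf 1}(E_\alpha^*)=0$, the degree $e$ forms of the elements of $\fp$ span a line. Its generator vanishes only at $P$, so $\dim_KR'/(\fp',x)=e$.

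Let $g\in R$ satisfy $\nu(g)\ge\nu(\fp)$, and put $s=\min(e,\operatorname{ord}g)$. Then $\nu(g/x^s)\ge\nu(\fp')$, so $g/x^s\in\fp'$ by induction. If $s<e$, we would get $\dim_KR'/(\fp',x)\le s<e$. Hence $s=e$ and $g\in\fp$.

Now write a nonzero $V$-ideal as $I=f_1\cdots f_sI_0$, with the $f_j$ irreducible and $I_0$ of finite colength. Each factor has the form $I:I'$, and such an ideal is a $V$-ideal because $J(\nuv(I:I'))\,I'\subset I$. The ideal $I_0$ has finitely many base points, so for large $n$ the sheaves $I_0\OO_{X_n}$ and $\OO_{X_n}(-Z(I_0))$ agree at the generic point of each center of $V$. Then $I_0$ and $I_{Z(I_0)}$ have the same values. So $I_0=I_{Z(I_0)}$, which is a product of ideals $\fp_\alpha$.
\end{proof}

\begin{theorem}\label{regular}
Let $R$ be any $2$-dimensional regular local ring.
\begin{enumerate}
\item If $V$ is divisorial, then $\Lambda$ is a generating sequence if and only if it is adapted to the minimal resolution of $V$. A minimal one has $\sum_\alpha\max(0,2-s_\alpha)$ elements.
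\item If $V$ is any finite set of valuations of the fraction field, then $\Lambda$ is a generating sequence if and only if it is adapted to every $\pi_n$, $n\geq1$, and contains a generator of each height one prime which is a $V$-ideal.
\item Let $R$ be complete and let $C$ be a reduced curve with $r$ branches. Let $\pi$ be an embedded resolution obtained by blowing up only points of the strict transforms of $C$. Let $s_\alpha^C$ count the rational points of $E_\alpha$ which are singular on the total transform. The minimal generating sequences of $C$ consist of an equation of each branch (omitted if $r=1$) and, for each $\alpha$, of $\max(0,2-s^C_\alpha)$ curvettes at $\alpha$ through distinct points off the strict transform.
\end{enumerate}
\end{theorem}

\begin{proof}
A principal prime is generated by monomials exactly when $\Lambda$ contains a generator of it. So part 2 follows from Lemma~\ref{zariski} and Proposition~\ref{adapted}. By that proposition, a set adapted to $\pi_{n+1}$ is adapted to $\pi_n$. In the divisorial case nonzero $V$-ideals have finite colength, and part 1 follows.

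In part 3, let $f=f_1\cdots f_r$ be an equation of $C$. Then $\Lambda$ is a generating sequence if and only if all the $V$-ideals are generated by monomials in $\Lambda\cup\{f\}$. The height one primes among them are the $(f_i)$. As above, the condition is that $\Lambda\cup\{f\}$ contain each $f_i$ up to a unit and be adapted to $\pi_n$ for all large $n$.

The graph of such a $\pi_n$ is obtained from that of $\pi$ by attaching one chain for each branch. An old vertex now has $s_\alpha=s_\alpha^C$, and its curvettes are those of $\pi$ which miss the strict transform of $C$. The last vertex of the $i$th chain has $s_\alpha=1$ and admits $f_i$ as a curvette. The other new vertices have $s_\alpha=2$.
\end{proof}

\begin{remark}
For $K$ algebraically closed, $s_\alpha$ is the number of neighbors of $\alpha$, and parts 1 and 3 give \cite[Theorem 5]{dgn}.

Part 2 shows that completeness cannot be dropped in case 2 of Theorem~\ref{main}. Let $R=\mathbb C[x,y]_{(x,y)}$ and $\nu(g)=\operatorname{ord}_xg(x,e^x-1)$. A set is a generating sequence exactly when it contains an element of value one and elements of order one with arbitrarily large values. So there is no minimal generating sequence.
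\end{remark}

\section{Poincar\'e series}

Let $R$ again be any rational surface singularity, with any residue field, and let $V$ be divisorial or the set of branches of a curve. For $\mm\in\ZZ^r$ let $h(\mm)$ be the length of $R/J(\mm)$. Put $\ee_A=\sum_{i\in A}\ee_i$ and $\ee=(1,\dots,1)$. As in \cite{dgn}, the {\bf Poincar\'e series} is the power series $P_V=\sum p_V(\mm)\tv^{\mm}$ defined by
$$
(t_1\cdots t_r-1)P_V=\prod_{i=1}^r(t_i-1)\sum_{\mm\in\ZZ^r}\big(h(\mm+\ee)-h(\mm)\big)\tv^{\mm}.
$$
Its coefficients are
\begin{equation}\label{coef}
p_V(\mm)=-\sum_{A\subset\{1,\dots,r\}}(-1)^{\#A}h(\mm+\ee_A).
\end{equation}
Indeed, these numbers satisfy the defining identity and vanish when some $m_i<0$.

If $V$ is divisorial, take a resolution on which $\nu_i=\nu_{\alpha(i)}$, and let $\Sigma$ be the singular set of $E$. For a curve $C$, take an embedded resolution, let $E_{\alpha(i)}$ be the component met by the $i$th branch, and let $\Sigma$ be the singular set of the reduced total transform. In both cases put $Z|_V=(Z_{\alpha(1)},\dots,Z_{\alpha(r)})$ and
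$$
\zeta_\alpha(x)=\sum_{d\ge0}z_\alpha(d)x^d=\frac{1}{(1-x)^2}\prod_{P\in\Sigma\cap E_\alpha}\big(1-x^{[K(P):K_\alpha]}\big).
$$

\begin{theorem}\label{poincare}
With this notation,
$$
P_V=\sum_{Z\in\cA}\Big(\prod_\alpha z_\alpha(d_\alpha(Z))\Big)\,\tv^{Z|_V}.
$$
In particular, if $R$ is regular, then $P_V=\prod_\alpha\zeta_\alpha\big(\tv^{E_\alpha^*|_V}\big)$.
\end{theorem}

\begin{proof}
Suppose first that $V$ consists of all the $\nu_\alpha$, so that $\mm$ is a cycle $Z$. Write $d_\alpha=d_\alpha(Z)$. If some $d_\beta<0$, then $J(Z+\ee_A)=J(Z+\ee_A+\ee_\beta)$ whenever $\beta\notin A$, and $p_V(Z)=0$.

Let $Z\in\cA$ and $L=\OO_X(-Z)$. Let $H_A$ be the space of sections of $L|_E$ vanishing on the components indexed by $A$. By Lemma~\ref{lift}, $h(Z+\ee_A)=h(Z+\ee)-\dim_KH_A$. Choose a root $o$ as in Lemma~\ref{tree}, and let $\epsilon_o(A)$ be the dimension of the image of $H_A$ in $H^0(E_o,L)$. Pairing $A$ with $A\cup\{o\}$ in (\ref{coef}), we get
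$$
p_V(Z)=\sum_A(-1)^{\#A}\epsilon_o(A).
$$

For $\beta\ne o$, put $\epsilon_\beta(A)=1$ if some section of $L|_{T_\beta}$ vanishes on the components of $T_\beta$ indexed by $A$, but not at $P_\beta$. Otherwise put $\epsilon_\beta(A)=0$. In the first case such sections take every value at $P_\beta$, by Lemma~\ref{tree}. Put $T_o=E$. For $\alpha\notin A$, a section on $E_\alpha$ thus extends to $T_\alpha$ with the required vanishing exactly when it is zero at $P_\beta$ for each child $\beta$ with $\epsilon_\beta(A)=0$. These points form a divisor of degree
$$
b_\alpha(A)=\sum_{\beta\text{ child of }\alpha}(1-\epsilon_\beta(A))\,\delta_\beta,\qquad\delta_\beta=[K(P_\beta):K_\alpha].
$$
So for $\alpha\notin A$, the number $\epsilon_\alpha(A)$ is the coefficient of $x^{d_\alpha}$ in $x^{b_\alpha(A)}/(1-x)$ if $\alpha\ne o$, and in $x^{b_\alpha(A)}/(1-x)^2$ if $\alpha=o$. For $\alpha\in A$ it is zero.

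Let $c_\alpha=\sum(-1)^{\#A}\epsilon_\alpha(A)$, the sum being over the sets $A$ of vertices of $T_\alpha$. For $\beta\ne o$,
$$
\sum_{A\subset T_\beta}(-1)^{\#A}x^{(1-\epsilon_\beta(A))\delta_\beta}=c_\beta\,(1-x^{\delta_\beta}).
$$
Multiply these identities over the children $\beta$ of $\alpha$. Since $P_\alpha$ is rational on $E_\alpha$ for $\alpha\ne o$, we obtain $c_\alpha=z_\alpha(d_\alpha)\prod_\beta c_\beta$. Hence $p_V(Z)=c_o=\prod_\alpha z_\alpha(d_\alpha)$, as required.

Next let $V$ be divisorial and $V'=V\cup\{\nu_\beta\}$ with $\nu_\beta\notin V$. Let $h'$ be the length function of $V'$. By (\ref{coef}),
$$
\sum_{0\le c<N}p_{V'}(\mm,c)=p_V(\mm)+\sum_A(-1)^{\#A}h'(\mm+\ee_A,N).
$$
For large $N$, the condition $\nu_\beta\ge N$ implies $\nuv\ge\mm+\ee$, as in Lemma~\ref{minimal}. Then $h'(\mm+\ee_A,N)$ does not depend on $A$, and the last sum is zero. So $P_V$ is obtained from $P_{V'}$ by setting the extra variable equal to $1$. This proves the theorem for every divisorial $V$.

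Finally, for a curve, blow up $n$ more times along each branch, and let $V^{(n)}=\{\nu_1^{(n)},\dots,\nu_r^{(n)}\}$ be given by the last divisors. This is the approximation used in \cite{dgn}. If $x$ and $y$ are local equations of $E$ and of the strict transform of the $i$th branch, then $\nu_i^{(n)}(x)=1$ and $\nu_i^{(n)}(y)=n$. Hence $\min(\nu_i^{(n)},n)=\min(\nu_i,n)$ on $R$, and $P_V$ is the coefficientwise limit of $P_{V^{(n)}}$.

In the formula for $P_{V^{(n)}}$, the old vertices have the factors $\zeta_\alpha$ of the statement. The new vertices other than the last ones have $\zeta_\alpha=1$, so only cycles of degree zero there contribute. If such a cycle has positive degree at a last vertex, then its coefficient at that vertex is at least $n$, and it disappears in the limit. The remaining cycles are the pull-backs of the elements of $\cA$.
\end{proof}

\begin{remark}
For $K=\mathbb C$, the factor $\zeta_\alpha(x)$ is $(1-x)^{-\chi(E_\alpha\setminus\Sigma)}$, with $\chi$ the topological Euler characteristic, and we recover the formulas of \cite{dg,cdg,dgn}. For $K=\mathbb R$, a real component on which $\Sigma$ has one real and one non-real point gives $\zeta_\alpha(x)=1+x$. This is the additional factor found in \cite{cdg2,cdg3}.
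\end{remark}

\medskip
The following two examples show phenomena which do not occur for regular rings.

\medskip\noindent
{\bf Example 1.} Let $R=\mathbb C[[x,y,z]]/(z^2-xy(x+y))$, of type $D_4$. Its minimal resolution has a central curve $E_0$ and ends $E_1,E_2,E_3$. The indecomposable elements $(Z_0;Z_1,Z_2,Z_3)$ of $\cA$ are
$$
(2;1,1,1),\quad(2;2,1,1),\quad(2;1,2,1),\quad(2;1,1,2),\quad(3;2,2,2),
$$
the cycles of $\fm$, $x$, $y$, $x+y$ and $z$. By Corollary~\ref{ends}, $\{x,y,x+y,z\}$ is a minimal generating sequence of $\{\nu_1,\nu_2,\nu_3\}$.

For $V=\{\nu_1\}$ we have $Z(1)=(2;1,1,1)$ and $Z(2)=(2;2,1,1)$. Theorem~\ref{one} gives one generator of value $1$ and two of value $2$, with $G=2(E_0\cap E_1)$. Thus $\{x,y,z+x\}$ is a minimal generating sequence of $\nu_1$. By symmetry, $\{x,y,z+y\}$ is one of $\nu_2$.

For $V=\{\nu_1,\nu_2\}$ take $V'=\{\nu_0,\nu_1,\nu_2\}$. Then
$$
\cH_{V'}=\{(2;2,1),\ (2;1,2),\ (3;2,2)\},
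$$
so $\{x,y,z\}$ is a minimal generating sequence. The union $\{x,y,z+x,z+y\}$ of the two previous sequences misses the value $(3;2,2)$, so it is not a generating sequence of $V$. On a regular ring such a union always is one, by Lemma~\ref{zariski}.

\medskip\noindent
{\bf Example 2.} Let $R=\mathbb R[[u^2,uv,v^2]]$. Blow up $\fm$, obtaining $E_0=\PP^1_{\mathbb R}$. Then blow up the three points of degree two given by pairwise non-proportional definite quadratic forms $F_1,F_2,F_3$, and let $V$ consist of the four divisors.

Here $d_0(Z)=8Z_0-2(Z_1+Z_2+Z_3)$ and $d_i(Z)=Z_i-Z_0$ for $i\ge1$. So $\cA$ is freely generated by $Z(\fm)=(1;1,1,1)$ and the three cycles $Z(F_iR)=Z(\fm)+E_i$. Each of the last three has $d_0=0$, so a section which is nonzero on $E_0$ vanishes on no component, and the space $Q$ is a line. On the other hand, $Q(Z(\fm))$ is the quotient of the space of quadratic forms by $\langle F_1,F_2,F_3\rangle$. A minimal generating sequence therefore has $6-\dim\langle F_1,F_2,F_3\rangle$ elements.

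Take $F_1=u^2+v^2$ and $F_2=u^2+2v^2$. This number is $4$ for $F_3=u^2+3v^2$, and it is $3$ for $F_3=u^2+uv+v^2$. The weighted dual graph, the fields $K_\alpha$ and the Poincar\'e series are the same in both cases.

\end{document}
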